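\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,enumerate,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\hn}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tra}{\mathbf{tr}}
\newcommand{\mba}{\overline{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Density of smooth functions for all exponents]{Density of smooth functions in Sobolev spaces of subanalytic manifolds: the full range of exponents}
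\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a bounded subanalytic submanifold of $\R^n$. Density of $\cc^\infty(\mba)$ in $W^{1,p}(M)$, with or without boundary conditions, has been established for small $p$ and for large $p$, and it can fail in between. We treat every $p\in[1,\infty)$. We show that a Sobolev function has finitely many traces along each stratum of the frontier, and that it is a limit of smooth functions vanishing near a closed subanalytic set $A$ if and only if these traces coincide, and vanish on $A$. This gives a necessary and sufficient condition for density, which we express through lengths of paths. The exponents for which density fails form a finite union of intervals whose finite endpoints are algebraic numbers, possibly irrational. If $M$ is normal, density holds for all $p\le3$, and for all $p$ when $\dim M\le2$.
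\end{abstract}
\maketitle

\section{Introduction}

This article is about the approximation of Sobolev functions on a bounded subanalytic manifold $M\subset\R^n$, of dimension $m$, by functions that are smooth up to the frontier $\delta M=\mba\setminus M$. Two ranges of exponents have been understood so far. For $p$ large, A.~Valette and G.~Valette \cite{trace} proved that $\cc^\infty(\mba)$ is dense in $W^{1,p}(M)$ if $M$ is normal, that is, locally connected at each point of $\delta M$. They also described the closure of the functions vanishing near a part of $\delta M$. For $p$ small, G.~Valette \cite{lprime} considered the space $W^{1,p}(M,Z)$ of functions with zero trace on an open piece $Z$ of the Lipschitz regular boundary $\partial M$. Given a subanalytic set $A\subset\delta M$ of dimension at most $m-2$ containing $\delta M\setminus\partial M$ and $\delta Z$, he proved, under a connectedness assumption, that the smooth functions vanishing near $Z\cup\overline A$ are dense in this space for $p\le m-\dim A$. These two ranges cannot simply be joined: in \cite{neumann} he gives normal domains of $\R^3$, made of two cones connected by a thin wall, on which density fails for $p$ in an interval $(3,k+2)$.

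Here we settle the problem for every $p\in[1,\infty)$, with no assumption on $M$. We attach to each stratum of $\delta M$ a finite set of \emph{$p$-ends} (Theorem \ref{thm_ends}), each of which gives a trace operator. A function is a limit of smooth functions vanishing near a closed subanalytic set $A$ exactly when its traces coincide along each stratum and vanish on $A$ (Theorem \ref{thm_closure}). A necessary and sufficient condition for density in $W^{1,p}(M,Z)$ follows (Theorem \ref{thm_density}). In particular, $\cc^\infty(\mba)$ is dense in $W^{1,p}(M)$ if and only if no stratum has more than one $p$-end. The optimal substitute for the bound $m-\dim A$ turns out to be a volume growth exponent (Corollary \ref{cor_volume}).

We then determine the ends geometrically. They are governed by one weight $\omega$, essentially the product of the distances to the skeleta of a Lipschitz stratification. As $p$ increases, ends appear at rational values, which are orders of vanishing of $\omega$, and they merge when their distance for the length element $\omega^{-1/p}ds$ becomes zero. At the finitely many merging values, the answer involves a family of length elements instead of a single one (Theorem \ref{thm_metric}). As a result, the exponents for which density fails form a finite union of intervals with rational left endpoints and algebraic or infinite right endpoints (Theorem \ref{thm_exceptional}). A right endpoint may or may not belong to this set, and it may be irrational: we give a normal semialgebraic domain of $\R^4$ on which density fails precisely for $4<p<1+\sqrt{19}$. We also show that density always holds on normal manifolds for $p\le 3$, which is optimal, and on normal surfaces for all $p$ (Corollary \ref{cor_normal}).

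The articles \cite{trace,lprime} rest on the Lipschitz conic structure, whose Jacobian is controlled through \L ojasiewicz's inequality. Such a bound does not see the exact exponents. We instead average functions along the flows of finitely many stratified Lipschitz vector fields, provided by the theory of Mostowski and Parusi\'nski \cite{mo,pa88,pa94}. The key estimate (Proposition \ref{pro_flows}) says that these flows spread a point $x$ over a volume at least comparable to $\omega(x)$.

Several ideas are borrowed. Averaging over flows goes back to de Rham \cite{derham}, and logarithmic cut-off functions are classical. The induction on strata and the mollification along them come from \cite{trace,lprime}. Our ends are analogues of the $p$-hyperbolic ends of Riemannian geometry \cite{tro}, and the relation between the capacity of a point and volume growth is known on doubling spaces with a Poincar\'e inequality \cite{bbl}, two properties that we do not assume. Theorem \ref{thm_closure} is in the spirit of spectral synthesis in $\R^n$ \cite[Ch.~9]{ah}, Theorem \ref{thm_metric} is a criterion of extremal length type \cite{fu}, and Lemma \ref{lem_straight} is a weighted relative of a theorem of Kurdyka and Orro \cite{ko}.

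\subsection{Some notations}
We call {\bf definable} the globally subanalytic sets and mappings. The letter $M$ denotes a bounded definable $\cc^\infty$ submanifold of $\R^n$ of dimension $m$, and $p\in[1,\infty)$. We write $\bou(x,r)$ and $\sph(x,r)$ for open balls and spheres, $\delta E:=\overline E\setminus E$, and $\hn^k$ for the Hausdorff measure. The notation $f\lesssim g$ means $f\le Cg$, and $f\approx g$ means $f\lesssim g\lesssim f$. Constants may depend on the exponents and on the geometric data, but not on the variable points and functions.

The space $W^{1,p}(M)$ consists of the $u\in L^p(M)$ whose distributional gradient $\nabla u$ is $L^p$, and $\|\cdot\|_p$ is the $L^p$ norm. We use freely that $\cc^\infty(M)\cap W^{1,p}(M)$ is dense in $W^{1,p}(M)$, that bi-Lipschitz homeomorphisms preserve Sobolev spaces, and that the truncations $u\mapsto\max(-c,\min(u,c))$ are continuous on $W^{1,p}(M)$ and converge to the identity pointwise as $c\to\infty$.

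The space $\cc^\infty(\mba)$ consists of the restrictions of the smooth functions on $\R^n$. For $A\subset\delta M$ closed, $\cc^\infty_{\mba\setminus A}(\mba)$ is the subspace of those that vanish near $A$ in $\mba$, and $H^{1,p}_A(M)$ is its closure in $W^{1,p}(M)$.

\section{Subanalytic sets}

For cell decomposition, Hardt's triviality theorem and Puiseux expansions, see \cite{bm,livre}. We shall also need the following known facts.

\begin{pro}\label{pro_facts}
\begin{enumerate}[(i)]
\item If $Y$ is definable and $\dim Y\le j$ then, for $r\le R$, the set $Y\cap\bou(z,R)$ can be covered by $C(R/r)^j$ balls of radius $r$, and $\hn^j(Y\cap\bou(z,R))\le CR^j$.
\item Given a definable family of sets, there is a definable family of paths such that any two points of a connected component of one of the sets are joined in it by one of the paths. In any definable family of paths, the coordinates have a bounded number of intervals of monotonicity, so that the portion of a path lying in a ball of radius $r$ has length at most $Cr$.
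\item (Preparation.) The domain of a definable function $f(a,\lambda)\ge0$, $\lambda\in\R$, has a finite cell decomposition such that, on each cell, $f=0$ or $f\approx c(a)|\lambda-\theta(a)|^\kappa$, with $c,\theta$ definable and $\kappa\in\Q$.
\item If $Y\subset(0,\infty)^k$ is definable, its image under the coordinatewise logarithm is at finite Hausdorff distance from a finite union of rational polyhedral cones.
\end{enumerate}
\end{pro}

See \cite[Ch.~4 and 5]{yc} for (i) and (ii), and \cite{pa94,lr} for (iii). For (iv), uniformization and reduction to normal crossings \cite{bm} cover the closure of $Y$ in $[0,\infty]^k$ by the images of finitely many compact cubes, on which each coordinate is a unit times a Laurent monomial. The logarithmic image of such a cube is at finite distance from a rational linear image of an orthant (compare \cite{al}).

\subsection{Lipschitz stratifications}
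Let $X$ be a compact definable set of dimension $d$. A {\bf stratification} of $X$ is a filtration $X=X^d\supset\dots\supset X^0\supset X^{-1}=\emptyset$ by closed definable sets such that each $X^j\setminus X^{j-1}$ is empty or a $j$-dimensional $\cc^\infty$ manifold. The connected components of these manifolds are the {\bf strata}. A vector field is {\bf stratified} if it is tangent to the strata.

\begin{thm}[\cite{pa88,pa94}]\label{thm_lip}
Given finitely many definable subsets of $X$, there is a stratification of $X$ for which they are unions of strata and which is {\bf Lipschitz}: there is $C$ such that, for each compact set $K$ with $X^{j-1}\subset K\subset X^j$, every stratified vector field on $K$ that is $L$-Lipschitz and bounded by $L$ extends to a stratified $CL$-Lipschitz vector field on $X$.
\end{thm}

Such a stratification is Whitney regular and locally bi-Lipschitz trivial \cite{mo,pa94}, in the following sense. Let $S$ be a stratum, $\pi_S$ the closest point retraction onto $S$, and $x_0\in S$. For $\ep>0$ small, put $G:=X\cap\pi_S^{-1}(x_0)\cap\bou(x_0,\ep)$. There are neighborhoods $U$ and $W$ of $x_0$, in $X$ and $S$ respectively, and a bi-Lipschitz homeomorphism
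\begin{equation}\label{eq_triv}
\Lambda:U\to G\times W
\end{equation}
whose second component is $\pi_S$, such that $\Lambda(Y\cap U)=(Y\cap G)\times W$ for each stratum $Y$.

\subsection{Boundary values}
Take a Lipschitz stratification of $\mba$ for which $M$ is a union of strata. By \eqref{eq_triv}, near a point of an $(m-1)$-dimensional stratum of $\delta M$, the manifold $M$ is a finite union of sheets, each bi-Lipschitz to a half-ball. A Sobolev function has a classical trace from each sheet, which is its limit along almost every line normal to the flat face. For $Z\subset\delta M$ definable, we denote by $W^{1,p}(M,Z)$ the space of the $u\in W^{1,p}(M)$ whose traces all vanish $\hn^{m-1}$-almost everywhere on $Z$. For $Z$ open in $\partial M$, this is the space of \cite{lprime}.

\section{Some local estimates}\label{sect_local}

In this section and the next, $F$ is a definable $\cc^\infty$ manifold of dimension $d\ge1$ and diameter at most $\frac12$, with $0\in\delta F$, and $Z\subset\delta F$ is definable. We fix a Lipschitz stratification of $X:=\overline F$ for which $F$, $Z$ and $\{0\}$ are unions of strata.

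\subsection{The weight $\omega$}
Let $P^F_x$ be the orthogonal projection onto $T_xF$. The Lipschitz constant of $P^F$ on the compact set $\{x\in F:\dist(x,\delta F)\ge r\}$ is a definable function of $r$, hence is $\lesssim r^{-N}$ for some integer $N\ge1$. Set
$$\sigma_*(x):=\dist(x,\delta F)^N,\qquad \sigma_i(x):=\dist(x,X^i)\quad(0\le i<d).$$
By the choice of $N$, the mapping $\sigma_*P^F$, extended by $0$ on $\delta F$, is Lipschitz on $X$. We define
\begin{equation}\label{eq_omega}
\rho_i:=\sigma_i+\sigma_*,\qquad \omega:=\rho_0\,\rho_1\cdots\rho_{d-1}.
\end{equation}
The function $\omega$ is definable and continuous on $X$, and it vanishes exactly on $\delta F$. Moreover $\omega\le1$ and $\omega(x)\lesssim|x|^d$. For $\kk=(k_0,\dots,k_{d-1})\in\N^d$, put $|\kk|:=\sum k_i$ and
$$Q_\kk:=\{x\in F:\ 2^{-k_i-1}<\rho_i(x)\le2^{-k_i}\mbox{ for all }i\}.$$
These sets partition $F$, and $\omega\approx2^{-|\kk|}$ on $Q_\kk$.

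\begin{lem}\label{lem_vol}
We have $\hn^d(Q_\kk)\lesssim2^{-|\kk|}$. Consequently, for $R\ge2$,
\begin{equation}\label{eq_log}
\int_F\min(\omega^{-1},R)\lesssim(\ln R)^d.
\end{equation}
\end{lem}
\begin{proof}
Put $r_i:=2^{-k_i}$. If $Q_\kk\neq\emptyset$ then $r_0\ge\dots\ge r_{d-1}$, and $Q_\kk$ lies within distance $r_i$ of $X^i$. As $X^0$ is finite, boundedly many balls of radius $2r_0$ cover $Q_\kk$. By Proposition \ref{pro_facts} (i) for $X^i$, the part of $Q_\kk$ in a ball of radius $2r_{i-1}$ is covered by $C(r_{i-1}/r_i)^i$ balls of radius $2r_i$. Hence
$$\hn^d(Q_\kk)\lesssim r_{d-1}^d\prod_{i=1}^{d-1}(r_{i-1}/r_i)^i=r_0\cdots r_{d-1}.$$
The integral in \eqref{eq_log} is thus $\lesssim\sum_\kk\min(1,2^{-|\kk|}R)\lesssim(\ln R)^d$.
\end{proof}

\subsection{A family of bi-Lipschitz homeomorphisms}
For $\kappa>0$, let $\Xi\subset(\R^n)^{d+1}$ be the product of $d+1$ copies of $\overline\bou(0,\kappa)$. The symbols $\Pb$ and $\E$ refer to a point $\xi=(\xi_1,\dots,\xi_{d+1})$ uniformly distributed in $\Xi$.

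\begin{pro}\label{pro_flows}
For $\kappa$ small, there are homeomorphisms $\Phi_\xi$ of $X$, $\xi\in\Xi$, preserving $F$ and each stratum of $\delta F$, with $\Phi_0=Id$, such that:
\begin{enumerate}[(i)]
\item $\Phi_\xi-Id$ is $\frac12$-Lipschitz, $|\Phi_\xi(x)-\Phi_{\xi'}(x)|\lesssim|x|\,|\xi-\xi'|$, and $\rho_i\circ\Phi_\xi\approx\rho_i$.
\item For $x\in F$, $s\in(0,1]$ and every Borel function $f\ge0$,
$$\E\, f(\Phi_{s\xi}(x))\lesssim\frac{1}{s^d\,\omega(x)}\int_Ff.$$
\end{enumerate}
\end{pro}
\begin{proof}
\emph{Step 1: the vector fields.} For $1\le j\le d$, let $Y_j:=X^j\setminus X^{j-1}$, and let $P_x$ be the orthogonal projection onto $T_xY_j$. Given $x\in Y_j$ and a unit vector $v\in T_xY_j$, the field equal to $\sigma_{j-1}(x)v$ at $x$ and to $0$ on $X^{j-1}$ is $1$-Lipschitz. Extending it by Theorem \ref{thm_lip}, we get $\sigma_{j-1}(x)\dist(v,T_yY_j)\lesssim|x-y|$ for $y\in Y_j$. Therefore $\sigma_{j-1}(x)|P_x-P_y|\lesssim|x-y|$, and the matrix $\sigma_{j-1}P$, extended by $0$ on $X^{j-1}$, is Lipschitz on $X^j$. Extending its columns, we obtain a Lipschitz matrix-valued mapping $V_j$ on $X$ whose columns are stratified. Finally, set $Y_{d+1}:=F$ and $V_{d+1}:=\sigma_*P^F$. All the $V_j$ vanish at $0$.

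For $h\in\R^n$, let $\Psi^j_h$ be the time-one map of the field $x\mapsto V_j(x)h$. It is a homeomorphism of $X$. It preserves the strata if $j\le d$, and it fixes $\delta F$ pointwise if $j=d+1$. Put
$$\Phi^j_\xi:=\Psi^j_{\xi_j}\circ\dots\circ\Psi^1_{\xi_1},\qquad\Phi_\xi:=\Phi^{d+1}_\xi.$$

\emph{Step 2: one flow.} Let $|h|,|h'|\le\kappa$, and let $x_h(t)$ be the trajectory of $V_jh$ starting at $x$. By Gronwall's lemma, $\Psi^j_h-Id$ is $C|h|$-Lipschitz, and $|x_h(t)-x_{h'}(t)|\lesssim|V_j(x)|\,|h-h'|$ for $t\in[0,1]$. Inserting this in
$$\Psi^j_h(x)-\Psi^j_{h'}(x)=\int_0^1V_j(x_h)(h-h')+\big(V_j(x_h)-V_j(x_{h'})\big)h'\,dt,$$
we get, for $\kappa$ small,
\begin{equation}\label{eq_gronwall}
\big|\Psi^j_h(x)-\Psi^j_{h'}(x)-V_j(x)(h-h')\big|\le\tfrac12|V_j(x)|\,|h-h'|.
\end{equation}
This gives the first two assertions of (i). For the third, note that $\Phi^d_\xi$ is uniformly bi-Lipschitz and preserves $\delta F$ and the $X^i$, while $\Psi^{d+1}_h$ preserves $\delta F$ and moves $x$ by at most $C\sigma_*(x)$.

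If $x\in Y_j$ and $h-h'\in T_xY_j$, then \eqref{eq_gronwall} gives $|\Psi^j_h(x)-\Psi^j_{h'}(x)|\ge\frac12|V_j(x)|\,|h-h'|$. By Fubini's theorem along the planes parallel to $T_xY_j$, we deduce that for every ball $\bou(z,r)$
\begin{equation}\label{eq_spread}
\Pb\big(\Psi^j_{s\xi_j}(x)\in\bou(z,r)\big)\lesssim\Big(\frac{r}{s|V_j(x)|}\Big)^{\dim Y_j},\qquad x\in Y_j.
\end{equation}

\emph{Step 3: the composition.} We prove by induction on $j\le d$ that, for $x\in X^j$ and every ball $\bou(z,r)$,
\begin{equation}\label{eq_induction}
\Pb\big(\Phi^j_{s\xi}(x)\in\bou(z,r)\big)\lesssim\prod_{i<j}\min\Big(1,\frac{r}{s\sigma_i(x)}\Big),
\end{equation}
where $r/0=\infty$. There is nothing to prove for $j=0$, with $\Phi^0_\xi=Id$. For $j\ge1$, put $\sigma:=\sigma_{j-1}(x)$ and $R:=\max(r,s\sigma)$, and take $y\in X^{j-1}$ with $|x-y|=\sigma$. The point $x':=\Phi^{j-1}_{s\xi}(x)$ satisfies $\sigma_{j-1}(x')\approx\sigma$, so $\Psi^j_{s\xi_j}$ moves it by at most $Cs\sigma$. Since $\Phi^{j-1}_{s\xi}-Id$ is $Cs$-Lipschitz, the event in \eqref{eq_induction} implies the event
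$$\Phi^{j-1}_{s\xi}(y)\in\bou(z+y-x,CR),$$
which does not depend on $\xi_j$. By the induction hypothesis, and because $s\sigma_i(x)\le s\sigma_i(y)+R$, the latter event has probability $\lesssim\prod_{i<j-1}\min(1,R/(s\sigma_i(x)))$. This proves \eqref{eq_induction} if $r\ge s\sigma$. If $r<s\sigma$ then $x'\in Y_j$. Conditioning on $\xi_1,\dots,\xi_{j-1}$ and using \eqref{eq_spread}, we bound the probability in \eqref{eq_induction} by a constant times
$$\Big(\frac{r}{s\sigma}\Big)^j\prod_{i<j-1}\frac{\sigma}{\sigma_i(x)}=\prod_{i<j}\frac{r}{s\sigma_i(x)},$$
as required.

Let now $x\in F$ and $r<s\sigma_*(x)$. If $\Phi_{s\xi}(x)\in\bou(z,r)$ then $\Phi^d_{s\xi}(x)\in\bou(z,Cs\sigma_*(x))$. By \eqref{eq_induction}, this event has probability $\lesssim\prod_i\sigma_*(x)/\rho_i(x)$. Conditioning again and using \eqref{eq_spread} for $j=d+1$, we obtain
$$\Pb\big(\Phi_{s\xi}(x)\in\bou(z,r)\big)\lesssim\Big(\frac{r}{s\sigma_*(x)}\Big)^d\,\frac{\sigma_*(x)^d}{\omega(x)}=\frac{r^d}{s^d\omega(x)}.$$
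As this holds for all small balls, the law of $\Phi_{s\xi}(x)$ is at most $Cs^{-d}\omega(x)^{-1}\hn^d$. This is (ii).
\end{proof}

\subsection{Pointwise estimates}
For a locally bounded Borel function $g\ge0$ on $F$, set $D_g(x,y):=\inf\int_\Gamma g\,ds$, the infimum being over the rectifiable paths $\Gamma$ joining $x$ to $y$ in $F$ (with $\inf\emptyset=\infty$). For $q\ge1$, we write $D_q$ for $D_g$ with $g=\omega^{-1/q}$. We call {\bf $p$-admissible} the functions
$$g_a:=\sum_\kk a_\kk\,2^{|\kk|/p}\,\mathbf 1_{Q_\kk},\qquad a\in\ell^p(\N^d),\quad a\ge0.$$
They belong to $L^p(F)$ by Lemma \ref{lem_vol}, and $g_a\lesssim\|a\|_{\ell^p}\,\omega^{-1/p}$. For each $q>p$, the function $\omega^{-1/q}$ is comparable to a $p$-admissible function.

When $p>d$, the elements of $W^{1,p}(F)$ are continuous on $F$, and we set $\T u(x):=\E\,u(\Phi_\xi(x))$.

\begin{pro}\label{pro_pointwise}
Let $p>d$ and $u\in W^{1,p}(F)$. Then
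\begin{equation}\label{eq_T1}
|u(x)-\T u(x)|\lesssim|x|\,\omega(x)^{-1/p}\,\|\nabla u\|_p,
\end{equation}
and there is $a\ge0$ with $\|a\|_{\ell^p}\lesssim\|\nabla u\|_p$ such that
\begin{equation}\label{eq_T2}
|\T u(x)-\T u(y)|\le D_{g_a}(x,y).
\end{equation}
In particular,
\begin{equation}\label{eq_osc}
|u(x)-u(y)|\lesssim\Big(|x|\,\omega(x)^{-1/p}+|y|\,\omega(y)^{-1/p}+D_p(x,y)\Big)\|\nabla u\|_p.
\end{equation}
\end{pro}
\begin{proof}
Assume first that $u$ is smooth. The path $s\mapsto\Phi_{s\xi}(x)$ is $C|x|$-Lipschitz. By H\"older's inequality and Proposition \ref{pro_flows} (ii),
$$|u(x)-\T u(x)|\lesssim|x|\int_0^1\E\,|\nabla u|(\Phi_{s\xi}(x))\,ds\lesssim|x|\,\|\nabla u\|_p\int_0^1\big(s^d\omega(x)\big)^{-1/p}ds,$$
which gives \eqref{eq_T1} since $p>d$.

If $z\in Q_\kk$ then $\Phi_\xi(z)$ lies in the union $Q^*_\kk$ of the $Q_{\kk'}$ with $\kk'$ at bounded distance from $\kk$. Hence $\E\,|\nabla u|(\Phi_\xi(z))\lesssim2^{|\kk|/p}\|\nabla u\|_{L^p(Q_\kk^*)}$. For a path $\Gamma$ from $x$ to $y$, we have
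$$|\T u(x)-\T u(y)|\le2\int_\Gamma\E\,|\nabla u|\circ\Phi_\xi\,ds.$$
So \eqref{eq_T2} holds with $a_\kk:=C\|\nabla u\|_{L^p(Q^*_\kk)}$, and the $Q_\kk^*$ have bounded overlap. The general case follows by approximation, because convergence in $W^{1,p}(F)$ implies locally uniform convergence and each path meets finitely many $Q_\kk$.
\end{proof}

\section{Ends at a singular point}

\begin{dfn}
A {\bf $p$-end} of $F$ at $0$ is a continuous linear functional $e$ on $W^{1,p}(F)$ for which there is a continuous arc $\gamma:(0,\ep]\to F$, tending to $0$, such that
$$e(u)=\lim_{t\to0}u(\gamma(t))\quad\mbox{for all continuous }u\in W^{1,p}(F).$$
It is {\bf grounded} if it vanishes on $W^{1,p}(F,Z)$.
\end{dfn}

A $p$-end $e$ commutes with truncations, kills the functions that vanish near $0$, and satisfies $e(\varphi)=\varphi(0)$ for $\varphi$ Lipschitz. Using cut-off functions, we see that the ends, and the property of being grounded, only depend on the germ of $(F,Z)$ at $0$, up to bi-Lipschitz homeomorphisms.

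\subsection{The arcs $\gamma_i$}
The next lemma provides finitely many arcs that will carry all the ends, for all $p$.

\begin{lem}\label{lem_arcs}
There are $\ep>0$ and definable $\cc^1$ arcs $\gamma_1,\dots,\gamma_l:(0,\ep]\to F$ with bounded derivative, satisfying $|\gamma_i(t)|=t$ and
$$\omega(\gamma_i(t))\approx t^{\beta_i},\qquad\beta_i\in\Q,\quad\beta_i\ge d,$$
such that each $x\in F$ with $t:=|x|\le\ep$ is joined to some $\gamma_i(t)$ by a path of length $\lesssim t$ on which $\omega\ge\omega(x)$.
\end{lem}
\begin{proof}
Let $\mathcal R$ be the definable set of the $x\in F$ at which the restriction of $\omega$ to $F\cap\sph(0,|x|)$ has a local maximum. By Hardt's theorem, there are finitely many definable arcs $\gamma_i$ in $\mathcal R$, with $|\gamma_i(t)|=t$, that meet every component of $\mathcal R\cap\sph(0,t)$ for each small $t$. Puiseux expansions give their regularity and the $\beta_i$, and $\beta_i\ge d$ because $\omega\lesssim|x|^d$. Along a definable path in $\mathcal R\cap\sph(0,t)$, the function $\omega$ is piecewise monotone and has a local maximum at every point. It is therefore constant on the components of this set.

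Given $x$, let $K$ be the component of the compact set $\{\omega\ge\omega(x)\}\cap\sph(0,t)$ that contains $x$. A point where $\omega_{|K}$ is maximal belongs to $\mathcal R$. Its whole component in $\mathcal R\cap\sph(0,t)$ then lies in $K$, so $K$ contains some $\gamma_i(t)$. We conclude by Proposition \ref{pro_facts} (ii).
\end{proof}

Let $I_p:=\{i:\beta_i<p\}$, except that $I_p:=\{1,\dots,l\}$ when $p=d=1$. For small $\eta>0$, let $\psi_\eta$ be the Lipschitz function equal to $0$ for $|x|\le\eta^2$, to $1$ for $|x|\ge\eta$, and to $\ln(|x|/\eta^2)/\ln(1/\eta)$ in between.

\subsection{Finiteness of the set of ends}

\begin{thm}\label{thm_ends}
For each $i\in I_p$, the arc $\gamma_i$ defines a $p$-end $e_i$, and every $p$-end is one of the $e_i$. If $u\in W^{1,p}(F)$ is bounded and $e_i(u)=0$ for all $i\in I_p$, then
\begin{equation}\label{eq_cutoff}
\|u\nabla\psi_\eta\|_p\le o(1)\,\big(\|u\|_\infty+\|\nabla u\|_p\big)\quad\mbox{as }\eta\to0,
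\end{equation}
where $o(1)$ is bounded independently of $u$. In particular, $\psi_\eta u\to u$ in $W^{1,p}(F)$.
\end{thm}
\begin{proof}
Write $\|u\|_*:=\|u\|_\infty+\|\nabla u\|_p$, and note that
\begin{equation}\label{eq_psi}
\|u\nabla\psi_\eta\|_p^p\le\Big(\ln\frac1\eta\Big)^{-p}\int_{F\cap\{\eta^2<|x|<\eta\}}\frac{|u|^p}{|x|^p}.
\end{equation}

If $p=d=1$, the germ of $F$ is the union of the arcs $\gamma_i$, along which $u$ is absolutely continuous. These arcs define ends, and \eqref{eq_psi} is $\lesssim\sup_{|x|<\eta}|u|$, which tends to $0$. If $p\le d$ and $d\ge2$, then $I_p=\emptyset$. By Proposition \ref{pro_facts} (i), the integral in \eqref{eq_psi} is $\lesssim\|u\|_\infty^p$ for $p<d$, and $\lesssim\|u\|_\infty^p\ln\frac1\eta$ for $p=d$. So \eqref{eq_cutoff} holds in both cases.

Let now $p>d$. For $i\in I_p$ and any $u\in W^{1,p}(F)$, estimate \eqref{eq_osc} gives $|u(\gamma_i(t))-u(\gamma_i(t'))|\lesssim t^{1-\beta_i/p}\|\nabla u\|_p$ for $t'<t$. Hence $\gamma_i$ defines an end $e_i$, and
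\begin{equation}\label{eq_rate}
|u(\gamma_i(t))-e_i(u)|\lesssim t\,\omega(\gamma_i(t))^{-1/p}\,\|\nabla u\|_p.
\end{equation}
Assume that $u$ is bounded and killed by all the $e_i$. We claim that
\begin{equation}\label{eq_decay}
|u(x)|\lesssim|x|\,\omega(x)^{-1/p}\,\|u\|_*\qquad\mbox{for }|x|\le\ep.
\end{equation}
Let $t:=|x|$ and let $i$ be given by Lemma \ref{lem_arcs}, so that $\omega(x)\le\omega(\gamma_i(t))$. If $\beta_i\ge p$ then $\omega(x)\lesssim t^p$, and \eqref{eq_decay} holds because $u$ is bounded. If $\beta_i<p$, it follows from \eqref{eq_rate} and \eqref{eq_osc}, since $D_p(x,\gamma_i(t))\lesssim t\,\omega(x)^{-1/p}$. By \eqref{eq_decay} and \eqref{eq_log}, the integral in \eqref{eq_psi} is
$$\lesssim\|u\|_*^p\int_F\min(\omega^{-1},\eta^{-2p})\lesssim\|u\|_*^p\Big(\ln\frac1\eta\Big)^d.$$
As $p>d$, this proves \eqref{eq_cutoff}.

Finally, let $e$ be any $p$-end. It kills every $\psi_\eta u$. By \eqref{eq_cutoff} and truncation, it vanishes on $\bigcap_{i\in I_p}\ker e_i$, so it is a linear combination of the $e_i$. Ends are nonzero multiplicative functionals on the algebra of bounded continuous elements of $W^{1,p}(F)$, which is dense. Distinct such functionals are linearly independent. Hence $e$ is one of the $e_i$.
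\end{proof}

\section{Density of smooth functions}

Let $A\subset\delta M$ be closed and definable, and let $Z\subset A$ be definable. Fix a Lipschitz stratification of $\mba$ for which $M$, $A$ and $Z$ are unions of strata.

\subsection{The traces along a stratum}
Let $S\subset\delta M$ be a stratum and $y\in S$. For $\ep$ small, the {\bf slice} $F_y:=M\cap\pi_S^{-1}(y)\cap\bou(y,\ep)$ is a definable manifold of dimension $d=m-\dim S$, by Whitney regularity. We apply the preceding sections to it, with $y$ as origin and $Z\cap\overline{F_y}$ in the role of $Z$. By \eqref{eq_triv}, all the slices along $S$ have bi-Lipschitz equivalent germs, compatibly with $Z$. We may thus speak of the {\bf $p$-ends of $S$}.

If $u\in W^{1,p}(M)$ then, for almost every $y\in S$, the restriction of $u$ to $F_y$ is $W^{1,p}$ near $y$. The values taken on it by the $p$-ends of $F_y$ are the {\bf traces of $u$ at $y$}. For $\dim S=m-1$, they are the classical traces.

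Near $x_0\in S$, we use \eqref{eq_triv} and a chart of $S$ to identify $U\cap M$ with $F\times W$, where $F=F_{x_0}$, $x_0=0$, and $W$ is a euclidean ball. Writing $u_y:=u(\cdot,y)$, the traces of $u$ are the functions $\tra_eu(y):=e(u_y)$, where $e$ runs over the $p$-ends of $F$. By Fubini's theorem,
\begin{equation}\label{eq_trace}
\|\tra_eu\|_{L^p(W)}\lesssim\|u\|_{W^{1,p}(M)}.
\end{equation}

\subsection{The closure of the space of smooth functions}

\begin{thm}\label{thm_closure}
Let $p\in[1,\infty)$. A function $u\in W^{1,p}(M)$ belongs to $H^{1,p}_A(M)$ if and only if, for every stratum $S\subset\delta M$ and almost every $y\in S$, the traces of $u$ at $y$ are all equal, and are zero if $S\subset A$.
\end{thm}
\begin{proof}
The condition holds on $\cc^\infty_{\mba\setminus A}(\mba)$, and it passes to the closure by \eqref{eq_trace}. We prove the converse.

The space $H^{1,p}_A(M)$ contains each Lipschitz function on $\mba$ that vanishes near $A$. Indeed, such a function has a Lipschitz extension to $\R^n$ vanishing near $A$, whose mollifications converge to it weakly in $W^{1,p}(M)$. Say that a function $v$ is {\bf approximable} on an open subset $O$ of $\mba$ if $\chi v\in H^{1,p}_A(M)$ for every Lipschitz function $\chi$ with compact support in $O$. This is a local property. It is stable under linear combinations, truncations, limits in $W^{1,p}$, and composition with bi-Lipschitz homeomorphisms between open subsets of $\mba$ that preserve $M$ and $A$.

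Let $u$ satisfy the condition. Its truncations satisfy it too, so we may assume that $u$ is bounded. It is approximable on $M$. We show by decreasing induction on $\dim S$ that it is approximable near each point $x_0$ of each stratum $S\subset\delta M$. Take $U=G\times W$ as in \eqref{eq_triv}, so small that $U\setminus S$ only meets strata of dimension greater than $\dim S$, and that $U\cap A=\emptyset$ if $S\not\subset A$. By the induction hypothesis, $u$ is approximable on $(G\setminus\{0\})\times W$.

Let $f\in L^\infty(W)$ be the common trace of $u$, with $f:=0$ if $S$ has no $p$-end. Take a ball $W'\Subset W$ centered at $x_0$. For small $\alpha>0$, let $u^\alpha$ and $f^\alpha$ be the mollifications of $u$ and $f$ at scale $\alpha$ in the variable $y\in W'$. Translations in $y$ preserve $M$ and $A$, and they act continuously on $W^{1,p}$. Hence $u^\alpha$ is approximable on $(G\setminus\{0\})\times W'$. The function $(x,y)\mapsto f^\alpha(y)$ is approximable on $G\times W'$, since it is Lipschitz and it is zero if $S\subset A$.

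The function $v:=u^\alpha-f^\alpha$ is bounded, and $e(v_y)=0$ for every $p$-end $e$ and every $y\in W'$. By \eqref{eq_cutoff} and dominated convergence in $y$, the functions $\psi_\eta(x)v(x,y)$ tend to $v$ in $W^{1,p}(F\times W')$ as $\eta\to0$. They are approximable on $G\times W'$, because $\psi_\eta$ vanishes near $0$. Therefore so is $v$, and so is $u^\alpha=v+f^\alpha$. Letting $\alpha\to0$ completes the induction.
\end{proof}

\begin{thm}\label{thm_density}
Let $p\in[1,\infty)$. The space $\cc^\infty_{\mba\setminus A}(\mba)$ is dense in $W^{1,p}(M,Z)$ if and only if the following two conditions hold:
\begin{enumerate}[(i)]
\item Each stratum of $\delta M\setminus A$ has at most one $p$-end.
\item Each $p$-end of each stratum of $A$ is grounded.
\end{enumerate}
In particular, $\cc^\infty(\mba)$ is dense in $W^{1,p}(M)$ if and only if each stratum of $\delta M$ has at most one $p$-end, and $\cc_0^\infty(M)$ is dense in $W^{1,p}(M,\delta M)$ if and only if all the $p$-ends are grounded for $Z=\delta M$.
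\end{thm}
\begin{proof}
Near $\hn^{d-1}$-almost every point of $Z\cap G$, each sheet of $F$ is a half-ball, and boundary values are limits along almost all normal lines. By Fubini's theorem, a function $u\in W^{1,p}(F\times W)$ has zero boundary values on $(Z\cap G)\times W$ if and only if $u_y\in W^{1,p}(F,Z\cap G)$ for almost every $y$. Thus (i) and (ii) imply that each $u\in W^{1,p}(M,Z)$ satisfies the condition of Theorem \ref{thm_closure}.

If (i) fails at $S$, take $v\in W^{1,p}(F)$ on which two ends differ. If (ii) fails at $S$, take $v\in W^{1,p}(F,Z\cap G)$ on which an end does not vanish. Let $\chi$ be a Lipschitz function with compact support in $U$, equal to $1$ near $x_0$. Then $u(x,y):=\chi(x,y)v(x)$ belongs to $W^{1,p}(M,Z)$ and violates that condition.
\end{proof}

The density theorem of \cite{lprime} corresponds to the case where the singular strata have codimension $d\ge\max(p,2)$. They then have no $p$-end, because $\beta_i\ge d$. The exact range in which a stratum has no end is given by
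$$\beta(S):=\min_i\beta_i\ \ge\ m-\dim S,$$
where the $\beta_i$ are those of a slice.

\begin{cor}\label{cor_volume}
For every stratum $S\subset\delta M$ and $x_0\in S$,
$$\beta(S)=\lim_{r\to0}\frac{\ln\hn^m(M\cap\bou(x_0,r))}{\ln r}-\dim S.$$
If $\dim A\le m-2$, then $\cc^\infty_{\mba\setminus A}(\mba)$ and $\cc^\infty(\mba)$ have the same closure in $W^{1,p}(M)$ if and only if $p\le\beta(S)$ for all the strata $S\subset A$.
\end{cor}
\begin{proof}
Put $\beta:=\beta(S)$. By Lemma \ref{lem_arcs}, $\omega\lesssim r^\beta$ on $F\cap\bou(0,r)$, so this set has measure $\lesssim r^\beta(\ln\frac1r)^d$ by \eqref{eq_log}. Choose $i$ with $\beta_i=\beta$. Proposition \ref{pro_flows} (ii), applied to $x=\gamma_i(r/2)$ and to the indicator function of $\bou(0,r)$, shows that its measure is $\gtrsim r^\beta$. The formula now follows from \eqref{eq_triv}. The second assertion follows from Theorems \ref{thm_ends} and \ref{thm_closure}: if the strata of $A$ have no $p$-end they impose no condition, and otherwise $1\notin H_A^{1,p}(M)$.
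\end{proof}

\section{The critical exponents}

It remains to decide when two of the ends $e_i$ coincide, and when one of them is grounded. If $d=1$, this does not depend on $p$: distinct branches give distinct ends, and these are grounded if and only if $0\in Z$. We thus return to the setting of section \ref{sect_local}, with $d\ge2$.

\subsection{A metric criterion}
Let $Z'$ be the union of the $(d-1)$-dimensional strata contained in $Z$. We define $D_g(x,Z')$ as the infimum of $\int_\Gamma g\,ds$ over the locally rectifiable paths of $F$ that start at $x$ and converge to a point of $Z'$. If $i\in I_p$ and $g\lesssim\omega^{-1/p}$, then $g$ is integrable along $\gamma_i$. So $D_g(\gamma_i,\cdot):=\lim_{t\to0}D_g(\gamma_i(t),\cdot)$ exists, and so does $D_g(\gamma_i,\gamma_j):=\lim_{t\to0}D_g(\gamma_i(t),\gamma_j(t))$ for $j\in I_p$.

\begin{thm}\label{thm_metric}
Let $p\in[1,\infty)$ and $i,j\in I_p$. We have $e_i=e_j$ if and only if $D_g(\gamma_i,\gamma_j)=0$ for every $p$-admissible $g$. The end $e_i$ is grounded if and only if $D_g(\gamma_i,Z')=0$ for every $p$-admissible $g$.
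\end{thm}
\begin{proof}
Note that $p>\beta_i\ge d$. By \eqref{eq_T1}, $\T u(\gamma_i(t))$ tends to $e_i(u)$. Hence \eqref{eq_T2} gives $|e_i(u)-e_j(u)|\le D_g(\gamma_i,\gamma_j)$ for some $p$-admissible $g$. If $u\in W^{1,p}(F,Z)$ then, by Morrey's embedding on half-balls, $u$ extends continuously by $0$ on $Z'$. The same is true of $\T u$, since the $\Phi_\xi$ preserve $Z'$. So $|e_i(u)|\le D_g(\gamma_i,Z')$. This shows that both conditions are sufficient.

Conversely, let $g$ be $p$-admissible. The functions $u:=\min(1,D_g(\gamma_i,\cdot))$ and $v:=\min(1,D_g(\cdot,Z'))$ are locally Lipschitz, with gradients bounded by $g\in L^p(F)$ almost everywhere. We have $e_i(u)=0$ and $e_j(u)=\min(1,D_g(\gamma_i,\gamma_j))$, as well as $e_i(v)=\min(1,D_g(\gamma_i,Z'))$. In a half-ball at a point of $Z'$, the function $g$ is integrable on almost every normal segment, so $v$ tends to $0$ along this segment. Hence $v\in W^{1,p}(F,Z)$, and both conditions are necessary.
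\end{proof}

Set $\beta_{ij}:=\max(\beta_i,\beta_j)$ and
$$\tau_{ij}:=\inf\{q>\beta_{ij}:D_q(\gamma_i,\gamma_j)=0\},\qquad\tau_i:=\inf\{q>\beta_i:D_q(\gamma_i,Z')=0\}.$$
The distance $D_q$ is nonincreasing in $q$. The $p$-admissible functions are $\lesssim\omega^{-1/p}$, and each $\omega^{-1/q}$ with $q>p$ is comparable to one of them. Theorem \ref{thm_metric} therefore yields:

\begin{cor}\label{cor_threshold}
We have $e_i\ne e_j$ for $\beta_{ij}<p<\tau_{ij}$, and $e_i=e_j$ for $p>\tau_{ij}$. The end $e_i$ is not grounded for $\beta_i<p<\tau_i$, and it is grounded for $p>\tau_i$.
\end{cor}

\begin{cor}\label{cor_normal}
If $M$ is normal then $\cc^\infty(\mba)$ is dense in $W^{1,p}(M)$ for all $p\in[1,3]$. If moreover $m\le2$, it is dense for all $p\in[1,\infty)$.
\end{cor}
\begin{proof}
By \eqref{eq_triv}, the slices are connected at their origin. Those of dimension $1$ thus have one end, and those of dimension $d\ge3$ have none for $p\le3$. It suffices to show that $\tau_{ij}=\beta_{ij}$ when $d=2$.

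For small $t$, the set $F\cap\sph(0,t)$ is connected. Join $\gamma_i(t)$ to $\gamma_j(t)$ in it by a path $\Gamma_t$ of a definable family. On this path, $\omega\ge t\sigma_1$ and $\sigma_1\le t$. The germ of $X^1$ is a finite union of arcs that are Lipschitz when parametrized by $|x|$. The part of $\sph(0,t)$ where $\sigma_1\le r$ is therefore covered by boundedly many balls of radius $Cr$, and the corresponding part of $\Gamma_t$ has length $\lesssim r$. Summing over dyadic $r$, we get $\int_{\Gamma_t}\omega^{-1/q}\,ds\lesssim t^{1-2/q}$, which tends to $0$ for all $q>2$.
\end{proof}

\subsection{Straightening paths}
To study the numbers $\tau_{ij}$ and $\tau_i$, we replace arbitrary paths by those of a single definable family. It is essential that this family does not depend on $q$.

\begin{lem}\label{lem_straight}
There are a definable family of paths $(\Gamma_a)$ and a constant $C$ with the following property. Let $q\ge1$ and $K>0$. Let $\Gamma$ be a path in $F$, except that its final point may lie in $\delta F$, such that $\int_\Gamma\omega^{-1/q}ds\le K$. Then some $\Gamma_a$ has the same endpoints as $\Gamma$, lies in $F$ apart from its final point, and satisfies
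\begin{equation}\label{eq_weak}
\operatorname{length}\big(\Gamma_a\cap\{\omega\le\lambda\}\big)\le CK\lambda^{1/q}\qquad\mbox{for all }\lambda>0.
\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: links.} Take a cell decomposition compatible with
$$\{(z,r,v,x):\ z\in X,\ x\in F,\ r=|x-z|,\ v=\omega(x)\},$$
the coordinates being in this order. For each $z$, it partitions $F$ into boundedly many sets $E$. Each $E$ is homeomorphic to a product $B\times(0,1)^k$, definably in $z$, in such a way that the first component is $x\mapsto(|x-z|,\omega(x))$. Here $B$ is a cell of the $(r,v)$-plane lying over a point or an interval $I$. It is either the graph of a function $\zeta$ or a band $\zeta_0(r)<v<\zeta(r)$, with $\zeta_0\ge0$. Put $\zeta^*:=\zeta$ in the first case and $\zeta^*:=(\zeta_0+\zeta)/2$ in the second.

Join two points of $E$ as follows: in $B$, move vertically to the graph of $\zeta^*$, then along this graph, then vertically again, while the component in $(0,1)^k$ moves linearly. If $\inf I=0$, also join each point of $E$ to $z$, by moving vertically to this graph and following it until $r\to0$. These paths, their reverses and the constant paths form a definable family $\mathcal P$, independent of $q$ and $K$.

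Set
$$\Omega_z(K):=\{x\in F:|x-z|\le K\omega(x)^{1/q}\}.$$
Say that two points are {\bf linked} if they are joined by a path of $\mathcal P$ that lies in $\Omega_z(2K)\cup\{z\}$ for some $z$. The set $\{r\in I:r\le K\zeta(r)^{1/q}\}$ has a number of components bounded independently of $z,K,q$, because the expansion of the globally subanalytic structure by the exponential function is o-minimal \cite{dm}. If $x\in E\cap\Omega_z(K)$ then $|x-z|$ belongs to this set. Since $\zeta^*\ge\zeta/2$, two points of $E\cap\Omega_z(K)$ that give the same component are linked. Such a point is also linked to $z$ if the component has infimum $0$. Hence there is $N_0$, independent of $z,K,q$, such that:
\begin{enumerate}[(a)]
\item Among any $N_0+1$ points of $\Omega_z(K)$, two are linked.
\item Every point of $\Omega_z(K)$ close enough to $z$ is linked to $z$.
\end{enumerate}
If $z\in F$ then $\Omega_z(K)$ is a neighborhood of $z$ in $F$, so (b) applies to all the points close to $z$.

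\emph{Step 2: a bounded chain of links.} Assume first that $\Gamma:[0,1]\to F$. Given a compact interval $J=[s_0,s_1]\subset[0,1]$, choose $c_J\in J$ where $\omega\circ\Gamma$ is maximal. The length of $\Gamma_{|J}$ is at most $K\omega(\Gamma(c_J))^{1/q}$, so
\begin{equation}\label{eq_peak}
\Gamma(c_J)\in\Omega_{\Gamma(s)}(K)\qquad\mbox{for all }s\in J.
\end{equation}
Let $s_-$ be the infimum of the $s\in J$ such that $\Gamma(s)$ is linked to $\Gamma(c_J)$. By (b), two links join $\Gamma(s_-)$ to $\Gamma(c_J)$. If $s_->s_0$, choose $s'\in(s_0,s_-)$ with $\Gamma(s')$ linked to $\Gamma(s_-)$, and call $[s_0,s']$ a child of $J$. Do the same on the right of $c_J$. Then $J$ has at most two children, and at most six links bridge the part of $J$ that they do not cover. No point of the image of a child is linked to $\Gamma(c_J)$.

Iterate this construction from $J=[0,1]$. Suppose that $J_0\supset\dots\supset J_{N_0}$ are successive descendants, and take $s\in J_{N_0}$. By \eqref{eq_peak}, the points $\Gamma(c_{J_k})$ all lie in $\Omega_{\Gamma(s)}(K)$, and no two of them are linked. This contradicts (a). So at most $2^{N_0}$ intervals appear, and at most $6\cdot2^{N_0}$ links join the endpoints of $\Gamma$.

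If $\Gamma$ ends at $z\in\delta F$, then $\omega\circ\Gamma$ attains its maximum on each interval $[s,1)$, at a point whose image lies in $\Omega_z(K)$. For $s$ close to $1$, this image is linked to $z$ by (b). We apply the above to the preceding part of $\Gamma$ and add one link.

We take for $(\Gamma_a)$ the concatenations of at most $6\cdot2^{N_0}+1$ paths of $\mathcal P$. The part of a link where $\omega\le\lambda$ lies in a ball of radius $2K\lambda^{1/q}$, so \eqref{eq_weak} follows from Proposition \ref{pro_facts} (ii).
\end{proof}

\subsection{The set of exceptional exponents}

\begin{pro}\label{pro_algebraic}
The numbers $\tau_{ij}$ and $\tau_i$ are algebraic or infinite.
\end{pro}
\begin{proof}
We treat $\tau_{ij}$. For $\tau_i$, replace $\gamma_j$ by $Z'$ and $\beta_{ij}$ by $\beta_i$. Keep only the paths $\Gamma_a$ that start on $\gamma_i$, end on $\gamma_j$, and lie in $F$ apart from their final point. Let $R(a):=\max|\Gamma_a|$, and let $L(a,\lambda)$ be the length of $\Gamma_a\cap\{\omega\le\lambda\}$, measured in the $\ell^1$ norm of $\R^n$. This length is a bounded sum of increments of coordinates, so $L$ is definable. Put
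$$\Theta_q(a):=\sup_{0<\lambda\le1}\lambda^{-1/q}L(a,\lambda),$$
and let $\mathcal Q$ be the set of the $q\ge1$ for which there is a sequence $a_\nu$ with $R(a_\nu)\to0$ and $\Theta_q(a_\nu)$ bounded.

Let $q>\beta_{ij}$. If $D_q(\gamma_i,\gamma_j)=0$, then Lemma \ref{lem_straight}, applied with $K\to0$, shows that $q\in\mathcal Q$. Conversely, let $q\in\mathcal Q$ and $q'>q$. Summing over dyadic $\lambda$, we get
$$\int_{\Gamma_{a_\nu}}\omega^{-1/q'}ds\lesssim\big(\max_{\Gamma_{a_\nu}}\omega\big)^{1/q-1/q'}\to0,$$
so that $D_{q'}(\gamma_i,\gamma_j)=0$. Hence $\tau_{ij}=\inf\big(\mathcal Q\cap(\beta_{ij},\infty)\big)$, and it suffices to prove that $\mathcal Q$ is semialgebraic over $\Q$. For this, we may split the parameter space into finitely many definable pieces and treat each of them separately.

Apply Proposition \ref{pro_facts} (iii) to $L$, and subdivide further at $\lambda=|\theta(a)|/2$ and $\lambda=2|\theta(a)|$. On each piece we obtain definable functions $0=\lambda_0<\lambda_1(a)<\dots<\lambda_h(a)=1$ such that, on each interval $(\lambda_{k-1},\lambda_k)$, one of the following holds:
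$$\lambda_k\le4\lambda_{k-1},\qquad L=0,\qquad\mbox{or}\qquad L\approx c_k(a)\lambda^{\kappa_k}\ \mbox{ with }\kappa_k\in\Q.$$
If the last case occurs for $k=1$ and $\kappa_1<1/q$, then $\Theta_q=\infty$ on the piece. This is a semialgebraic condition on $q$, defined over $\Q$. Otherwise, as $L$ is nondecreasing in $\lambda$,
$$\Theta_q(a)\approx\max_k\ \mu_k(a)^{-1/q}L(a,\mu_k(a)),$$
where the $\mu_k$ enumerate the functions $\lambda_k$ and $\min(2\lambda_k,1)$, $k\ge1$. They do not depend on $q$. After a further splitting, we may discard the terms that vanish and assume that the others are positive.

By Proposition \ref{pro_facts} (iv), the set of the points
$$\big(w,(x_k),(y_k)\big):=\big(\ln R(a),\ (\ln\mu_k(a)),\ (\ln L(a,\mu_k(a)))\big)$$
is at finite Hausdorff distance from a finite union of rational polyhedral cones. The required sequence thus exists if and only if, for one of these cones and some constant $C$, the form $w$ is unbounded from below on the part of the cone where $qy_k-x_k\le C$ for all $k$. A linear form is unbounded from below on a nonempty polyhedron exactly when it is negative somewhere on the recession cone. So this happens if and only if one of the cones contains a vector with $w=-1$ and $qy_k\le x_k$ for all $k$. By the Tarski--Seidenberg theorem, this condition on $q$ is semialgebraic over $\Q$.
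\end{proof}

\begin{thm}\label{thm_exceptional}
Let $A\subset\delta M$ be closed and definable, and let $Z\subset A$ be definable. The set of the $p\in[1,\infty)$ for which $\cc^\infty_{\mba\setminus A}(\mba)$ is not dense in $W^{1,p}(M,Z)$ is either $[1,\infty)$ or a finite union of intervals $(\beta,\tau)$ or $(\beta,\tau]$, with $\beta\ge2$ rational and $\tau$ algebraic or infinite.
\end{thm}
\begin{proof}
If a stratum of dimension $m-1$ violates a condition of Theorem \ref{thm_density}, it does so for all $p$. Otherwise, by Theorems \ref{thm_ends} and \ref{thm_density} and Corollary \ref{cor_threshold}, the set in question is a union of intervals coming from the strata of higher codimension. These intervals run from $\beta_{ij}$ to $\tau_{ij}$ for the strata of $\delta M\setminus A$, and from $\beta_i$ to $\tau_i$ for the strata of $A$, and they exclude their left endpoints. We conclude by Proposition \ref{pro_algebraic}.
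\end{proof}

\section{Examples}

We compute the exceptional set, for $A=Z=\emptyset$, of three domains of the form
$$\Omega=\{(b,z,w):\ b\in B,\ |z|<t,\ 0<w<H(b,z)\}\subset\R^d.$$
Either $d=3$, $b=t$ and $B=(0,\frac1{10})$, or $d=4$, $b=(t,y)$ and $B=\{t^2<y<t<\frac1{10}\}$. The function $H$ is semialgebraic and Lipschitz, and its extension to the closure is positive for $t>0$. It is nondecreasing in $|z|$ on each side of $z=0$, and $H\approx t$ for $|z|\ge\frac34t$. Such a domain is normal, and $\overline\Omega$ is a Lipschitz manifold with boundary away from the origin. Only the ends at the origin can therefore prevent density, and there are none for $p\le d$.

Let $p>d$. The sets $K_\pm:=\Omega\cap\{\pm z>\frac34t\}$ are bi-Lipschitz to convex domains. By Morrey's embedding, they define two ends $e_\pm$, with $|u-e_\pm(u)|\lesssim t^{1-d/p}\|\nabla u\|_p$ on $K_\pm$. Every point of $\Omega$ is joined to $K_+\cup K_-$ by a segment of $\Omega$ parallel to the $z$-axis. If $e_\pm(u)=0$, integration along these segments gives $\int_{\Omega\cap\{t<r\}}|u|^p=O(r^p)$, so that $\psi_\eta u\to u$ by \eqref{eq_psi}. As in the proof of Theorem \ref{thm_ends}, there is thus no other end, and \emph{density fails if and only if $e_+\neq e_-$}.

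Let $\bar u(b,z)$ be the mean of $u$ over $0<w<H$. Since $H$ is Lipschitz, $|\partial_z\bar u|^p\lesssim H^{-1}\int_0^H|\nabla u|^pdw$. H\"older's inequality in $z$ then shows that
\begin{equation}\label{eq_conductance}
e_+\ne e_-\quad\Longrightarrow\quad\int_Bc(b)\,db<\infty,\qquad\mbox{where }\ c(b):=\Big(\int_{-t}^tH^{-\frac1{p-1}}dz\Big)^{1-p}.
\end{equation}
We write $[x]:=\max(0,\min(x,1))$ and $x^+:=\max(x,0)$.

\begin{exa}\label{exa_open}
This is a variant of the example of \cite{neumann}. Let $d=3$ and $H=t^k+(|z|-\frac t2)^+$, with $k>1$ rational. The function $[\frac12+\frac zt]$ separates $e_+$ from $e_-$, and it is in $W^{1,p}(\Omega)$ for $p<k+2$. Since $c\gtrsim t^{k+1-p}$, we have $e_+=e_-$ for $p\ge k+2$. The exceptional set is $(3,k+2)$. In particular, Corollary \ref{cor_normal} is sharp.
\end{exa}

\begin{exa}
Let $d=3$ and $H=t^3+|z|^3/t+(|z|-\frac t2)^+$. The function
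$$u:=\operatorname{sign}(z)\left[\frac{\ln(|z|/t^{4/3})}{\ln(t^{-1/3}/2)}\right]$$
separates the two ends. Its gradient is supported where $t^{4/3}\le|z|\le\frac t2$. There $|\nabla u|\lesssim1/(|z|\ln\frac1t)$ and $H\le2|z|^3/t$, so that
$$\int_\Omega|\nabla u|^4\lesssim\int_B\frac{dt}{t(\ln\frac1t)^3}<\infty.$$
For $p>4$, the bound $H\ge|z|^3/t$ gives $c\gtrsim t^{3-p}$, which is not integrable. The exceptional set is $(3,4]$, and it contains its right endpoint.
\end{exa}

\begin{exa}\label{exa_irrational}
Let $d=4$, $J_1:=[-\frac y2,0]$, $J_2:=[0,ty]$, and
$$H:=\min\big(t^2y+\dist(z,J_1),\ y^6+\dist(z,J_2)\big).$$
The sets $K_\pm$ are now connected through two consecutive walls. Put
$$c_1:=t^2y^{2-p},\qquad c_2:=t^{1-p}y^{7-p},\qquad s:=\frac{p+1}5,\qquad\tau:=1+\sqrt{19}.$$
For $4<p\le\tau$, we have $1<s<2$, and $c_1=c_2$ exactly when $y=t^s$. With $\theta:=[y/t^s-1]$, the function
$$u:=\theta\,[1+2z/y]+(1-\theta)\,[z/(ty)]$$
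equals $0$ on $K_-$ and $1$ on $K_+$. Its gradient vanishes for $z\notin J_1\cup J_2$. For $z\in J_1$, the gradient is $\lesssim1/y$ and vanishes unless $y\ge t^s$. For $z\in J_2$, it is $\lesssim1/(ty)$ and vanishes unless $y\le2t^s$. Hence
$$\int_\Omega|\nabla u|^p\lesssim\int_0^{1/10}\Big(\int_{t^s}^tc_1\,dy+\int_0^{2t^s}c_2\,dy\Big)dt\lesssim\int_0^{1/10}t^{2+s(3-p)}dt.$$
The last integral is finite when $(p+1)(p-3)<15$, that is, when $p<\tau$.

On the other hand, $c\gtrsim\min(c_1,c_2,t^{2-p})$. For $p=\tau$ and $t^s<y<2t^s$, we have $c_1\approx c_2\approx t^{-1-s}\le t^{2-p}$. Thus $\int_Bc\gtrsim\int_0dt/t=\infty$. By \eqref{eq_conductance}, $e_+=e_-$ for $p=\tau$, and hence for all larger $p$. The exceptional set is $(4,1+\sqrt{19})$.
\end{exa}

\begin{rem}
The exceptional set need not be connected. Multiplying by a circle does not change it, as one sees by expanding in Fej\'er sums. Take the product of a circle with the domain of Example \ref{exa_open} for $k=\frac32$, and a copy of the domain of Example \ref{exa_irrational} at positive distance from it in $\R^5$. Their union is a normal semialgebraic manifold on which density fails exactly for $p\in(3,\frac72)\cup(4,1+\sqrt{19})$.
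\end{rem}

\end{document}
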